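\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exam}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Pd}{\check{\mathbb P}}
\newcommand{\T}{\mathbb T}
\newcommand{\Oo}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}}

\begin{document}

\title{Zero vanishing cycles on projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The vanishing cycles of a smooth projective variety of odd dimension are zero exactly when
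its dual variety is not a hypersurface. In even dimension there are further examples, which
Zak classified in the case of surfaces. We show that in every even dimension they are
detected by a Chern number, and that an $n$-dimensional example is never one for which
$2K_X+nH$ is pseudo-effective. We then give the complete list in dimensions four and six.
Apart from fibrations in linear spaces, all the examples come from quadrics, the Grassmannian
$\Gr(2,5)$, the spinor tenfold and the Lagrangian Grassmannian $\LG(3,6)$.
\end{abstract}

\section*{Introduction}

Let $X\subset\Pp^N$ be a smooth complex projective variety of dimension $n\geq2$, and let $Y$ be
a smooth hyperplane section. The rational homology classes of $Y$ that die in $X$ are spanned by the
vanishing cycles, the spheres that shrink to a point when the hyperplane becomes tangent to $X$.
These spheres may all be homologous to zero in $Y$. Equivalently, $b_{n-1}(Y)=b_{n-1}(X)$, or the
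monodromy of the hyperplane sections is trivial. The theory of Lefschetz pencils has to treat this
case separately. N. Katz showed that it disappears after a Veronese embedding of high degree
(\cite{K}, Section 6), and A. Dimca and M. Saito gave effective versions of this fact (\cite{DS}).

\medskip
The problem is to find the varieties for which it occurs. For odd $n$ they are the varieties whose
dual is not a hypersurface (see \cite{LS}), and these have been classified in low dimensions
(\cite{E2}, \cite{BFS}). For even $n$ there are other examples, such as a quadric. F. Zak solved the
problem for surfaces (\cite{Z}), and S. Lvovski treated the closest case for threefolds, that of
monodromy of order two (\cite{L}). To our knowledge, no classification was known in any even
dimension greater than two.

\medskip
We first give a numerical answer that holds in every dimension. Let $H$ be the hyperplane class and
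$J$ its bundle of first jets. If $n$ is even and the dual variety is a hypersurface, then the vanishing
cycles are zero if and only if $nc_n(J)+(2K_X+nH)\,c_{n-1}(J)=0$ (Theorem \ref{t. criterion}). It
follows that they are non-zero whenever $2K_X+nH$ is pseudo-effective, and that a Veronese embedding
of degree two already makes them non-zero, unless $X$ is a linear space
(Corollaries \ref{c. pseff} and \ref{c. lines}).

\medskip
The Chern number above counts the cuspidal sections in a net of hyperplanes. The formula is of
Pl\"ucker type, and the link between cusps and vanishing cycles is also known. In particular,
C. Schnell (\cite{Sc}) obtains a cusp from non-zero vanishing cycles by applying the theorem of
W. Fulton and P. Deligne on nodal curves (\cite{Fu}, \cite{D}) to a plane section of the dual variety.
We adapt the proofs of that theorem given by Deligne and M. Nori (\cite{N}), so as to assume nothing
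about the singularities of the plane section. Our main observation is that the absence of cusps
gives a complete moving curve in $X$ along which the tangent bundle carries a non-degenerate
quadratic form. This bounds the canonical class of $X$, and also that of the base of a fibration
of $X$.

\medskip
Combining these two bounds with adjunction theory, we classify the fourfolds and the sixfolds with
zero vanishing cycles (Theorem \ref{t. list}). With the known results in odd dimension, this solves
the problem for $n\leq7$. We do not obtain a list in even dimensions $n\geq8$.

\medskip
There are three sections. The first recalls what we need from Lefschetz theory and constructs the
examples. The second proves the numerical criterion and the two bounds. The third contains the
classification.

\section{Vanishing cycles of hyperplane sections}

In this section we fix the notation and collect the varieties that will appear in the final list.
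Throughout, $X\subset\Pp^N$ is smooth, connected and non-degenerate, of dimension $n\geq2$ over $\C$.
We write $W$ for the space of linear forms, $\Pd$ for the space of hyperplanes, and $Y_t$ for the
section of $X$ by $t\in\Pd$. The \textit{dual variety} $X^*\subset\Pd$ consists of the hyperplanes that
contain the embedded tangent space $\T_xX$ for some $x\in X$. We put $U:=\Pd\setminus X^*$. We call $X$
\textit{defective} if $X^*$ is not a hypersurface; this includes $X=\Pp^N$.

\subsection{The vanishing homology}

Let $Y=Y_t$, where $t\in U$. The \textit{vanishing homology} of $X$ is
$$V:=\ker\big(H_{n-1}(Y,\Q)\to H_{n-1}(X,\Q)\big).$$
If $X$ is not defective, the section by a general point of $X^*$ has exactly one singular point,
which is a node. A nearby smooth section contains a sphere $S^{n-1}$ that shrinks to this node. The
classes in $V$ obtained by transporting this sphere along paths in $U$ are the \textit{vanishing cycles}.

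\begin{teo}\label{t. Lefschetz}
(\cite{La}; \cite{V}, Chapters 2 and 3) The intersection form is non-degenerate on $V$, and
$\dim V=b_{n-1}(Y)-b_{n-1}(X)$. If $X$ is defective, then $V=0$. Otherwise $V$ is spanned by the
vanishing cycles, and any two of them are conjugate, up to sign, under $\pi_1(U)$. Their
self-intersection is $0$ if $n$ is even and $\pm2$ if $n$ is odd.
\end{teo}

For even $n$ the form is alternating, so $V=0$ is equivalent to $\dim V\leq1$. We will work with the
latter condition when the parity of $n$ plays no role. The next fact is well known
(cf. \cite{DS}, \cite{Sc}).

\begin{pro}\label{p. local}
If some hyperplane section has an isolated singular point that is not a node, then $\dim V\geq2$.
\end{pro}
\begin{proof}
Let $s_0\in W$ define the section, let $x$ be the point, and choose $s_1\in W$ with $s_1(x)\neq0$.
The function $s_0/s_1$ has a degenerate isolated critical point at $x$. A general small perturbation
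of $(s_0,s_1)$ is a Lefschetz pencil, and it morsifies this function on a Milnor ball. In particular
$X$ is not defective, and the inclusion of the Milnor fibre in a smooth member of the pencil sends
vanishing cycles of the singularity to vanishing cycles of $X$. This inclusion preserves intersection
numbers. A degenerate singularity deforms to one of type $A_2$, so it has two vanishing cycles with
intersection number $\pm1$ (see \cite{AGV}, Chapter 3). If $\dim V\leq1$, Theorem \ref{t. Lefschetz}
would force this number to be $0$ or $\pm2$.
\end{proof}

\subsection{Examples with zero vanishing cycles}

\begin{pro}\label{p. fibration}
Let $f:X\to B$ be a surjective morphism onto a variety of dimension $m\geq1$. Suppose that the dual
variety of the general fibre has codimension at least $m+1$ in $\Pd$. Then $V=0$.
\end{pro}
\begin{proof}
We may assume that $X$ is not defective. Let $B^0\subset B$ be a smooth dense open set over which $f$ is
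smooth and all fibres satisfy the hypothesis. The union of their dual varieties has dimension at most
$N-1$. Hence a general hyperplane is transversal to all the fibres over $B^0$.

Let $x$ be the node of the section by a general $t_0\in X^*$. Then $f(x)\in B^0$. Take a small ball
$\Omega\subset B^0$ around $f(x)$, and a general $t$ close to $t_0$. Both $f^{-1}(\Omega)$ and
$Y_t\cap f^{-1}(\Omega)$ are smooth and proper over $\Omega$, so they retract onto a fibre $F$ and onto
$F'=F\cap Y_t$, respectively. The vanishing sphere lies in $Y_t\cap f^{-1}(\Omega)$ and bounds in
$f^{-1}(\Omega)$. Its class therefore comes from the kernel of $H_{n-1}(F',\Q)\to H_{n-1}(F,\Q)$.
Since $n-1>\dim F'$, this kernel is zero by the weak and hard Lefschetz theorems.
\end{proof}

The proposition applies when the general fibre is a linear space and $m\leq n/2$. It also applies
when $m=1$ and the general fibre is a hyperplane section of $\Gr(2,5)\subset\Pp^9$. Indeed, the
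dual of $\Gr(2,5)$ has codimension $3$, and that of a smooth hyperplane section has codimension $2$.
We also recall that the dual of the spinor tenfold $S_{10}\subset\Pp^{15}$ has codimension $5$
(see \cite{E1}, \cite{E2}).

\begin{exam}\label{e. products}
Let $Z$ be a smooth projective variety and let $Y$ be a general hyperplane section of the Segre product
$\Pp^m\times Z$. The fibres of $Y\to Z$ are $\Pp^{m-1}$, except over a smooth linear section
$Z'\subset Z$ of codimension $m+1$, where they are $\Pp^m$. Additivity of the virtual Poincar\'e
polynomial gives
\begin{equation}\label{e. Cayley}
b_j(Y)=b_j(\Pp^{m-1}\times Z)+b_{j-2m}(Z').
\end{equation}
\begin{itemize}
\item[(i)] Quadrics have no odd cohomology. Thus, for even $n$, the products $\Pp^m\times Q^{n-m}$ with a
smooth quadric have $V=0$.
\item[(ii)] Proposition \ref{p. fibration} applies to the first projections of $\Pp^2\times\Gr(2,5)$ and
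of $\Pp^4\times S_{10}$. By (\ref{e. Cayley}), a three-dimensional linear section of $\Gr(2,5)$ has $b_3=0$,
and a five-dimensional linear section of $S_{10}$ has $b_5=0$. So the smooth linear sections of
dimension four and six, respectively, have $V=0$.
\item[(iii)] Take $Z=\Gr(2,6)$ and $m=2$. The map $Y\to\Pp^2$ is a fibre bundle over a smooth Pfaffian
cubic and over its complement. The cubic has Euler characteristic $0$, and the general fibre is the
symplectic Grassmannian, with Euler characteristic $12$. Hence $\chi(Y)=36$ and $\chi(Z')=36-2\cdot15=6$.
The even Betti numbers of $Z'$ are $1,1,2,2,1,1$, so $b_5(Z')=2$. Therefore a smooth six-dimensional linear
section of $\Gr(2,6)$ has $V\neq0$.
\end{itemize}
\end{exam}

\begin{exam}\label{e. Veronese}
Let $n$ be even, and let $X$ be the blowup of $\Pp^n$ along a linear subspace $\Lambda$, possibly empty.
Embed $X$ by the quadrics containing $\Lambda$. If $\dim\Lambda\leq n/2-2$, then $Y$ is the blowup of a
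smooth quadric along $\Lambda$, which has no odd cohomology. If $\dim\Lambda\geq n/2-1$, then the
projection from $\Lambda$ is a fibration in linear spaces over a base of dimension at most $n/2$.
In both cases $V=0$.
\end{exam}

\begin{exam}\label{e. LG}
Let $X=\LG(3,6)\subset\Pp^{13}$, and write $\C^6=\C^3\oplus(\C^3)^\vee$. The hyperplane section
$p_{123}+p_{456}=0$ is smooth and invariant under $SL_3$. A maximal torus of $SL_3$ acts on $\C^6$ with
distinct weights, so it has finitely many fixed points on this section. By the theorem of
Bia{\l}ynicki-Birula the section has no odd cohomology. Thus $V=0$.
\end{exam}

\section{The Hessian divisor}

In this section we assume that $X$ is not defective, unless we say otherwise. We study the Hessians of the
singular hyperplane sections, first to attach a number to $X$ and then to show that this number decides
whether $\dim V\leq1$.

\subsection{The number of cusps}

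Consider the conormal variety
$$\Nc:=\{(x,t)\in X\times\Pd\mid x\mbox{ is a singular point of }Y_t\},$$
with its projections $p:\Nc\to X$ and $q:\Nc\to X^*$. It is the bundle of lines in the kernel of the
surjection $W\otimes\Oo_X\to J$, where $J$ is the bundle of first jets of $\Oo_X(1)$. Thus it is smooth and
irreducible of dimension $N-1$. By biduality, $q$ is birational. Let $\xi$ be the pullback of the
hyperplane class of $\Pd$, and let $d^*:=\deg X^*=\xi^{N-1}$.

\medskip
At a point $(x,[s])\in\Nc$ the section $s$ vanishes to second order at $x$, so it has a well-defined Hessian,
which depends linearly on $s$. We obtain a symmetric form
$$\Phi:p^*T_X\otimes p^*T_X\longrightarrow\Oo_{\Nc}(p^*H+\xi).$$
It is non-degenerate at $(x,t)$ exactly when $x$ is a node of $Y_t$. Its determinant therefore defines an
effective divisor
\begin{equation}\label{e. R}
R\sim p^*(2K_X+nH)+n\xi.
\end{equation}
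Let $C\subset\Nc$ be the inverse image of a general plane of $\Pd$. By Bertini's theorem, $C$ is a smooth
irreducible curve, not contained in $R$. Let $P:=p_*C$ be the corresponding polar curve of $X$.

\begin{defi}
The \textit{number of cusps} of $X$ is the integer $\kappa:=R\cdot C\geq0$.
\end{defi}

The Segre classes of the kernel of $W\otimes\Oo_X\to J$ are the Chern classes of $J$. Hence $d^*=c_n(J)$,
the class of $P$ is $c_{n-1}(J)$, and (\ref{e. R}) gives
\begin{equation}\label{e. kappa}
\kappa=nd^*+(2K_X+nH)\cdot P=nc_n(J)+(2K_X+nH)\,c_{n-1}(J).
\end{equation}

\begin{lem}\label{l. cusp}
If $\kappa>0$, then some hyperplane section has an isolated singular point that is not a node.
\end{lem}
\begin{proof}
Since $R\cdot\xi^{N-2}>0$, we have $\dim q(R)=N-2$. The positive-dimensional fibres of $q$ lie in a
proper closed subset of $\Nc$, so they lie over a set of dimension at most $N-3$. Choose $(x,t)\in R$
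with $t$ outside this set. Then $Y_t$ has finitely many singular points, and its Hessian at $x$ is
degenerate.
\end{proof}

\subsection{A numerical criterion}

If $\kappa=0$, then $C$ is a complete family of nodes of hyperplane sections. To see what this implies,
we move it off the dual variety by a small projective transformation. The following lemma is a
standard form of the Lefschetz theorem for general translates (cf. \cite{D}, \cite{N}).

\begin{lem}\label{l. translate}
For general $g\in SL(W)$, put $C_g:=\{c\in C\mid g\,q(c)\in U\}$. Then the map $c\mapsto g\,q(c)$ induces
a surjection $\pi_1(C_g)\to\pi_1(U)$.
\end{lem}
\begin{proof}
The map $\varepsilon:SL(W)\times C\to\Pd$, $(g,c)\mapsto g\,q(c)$, is equivariant and its target is
homogeneous, so it is a fibre bundle. Its fibres are connected, being bundles over $C$ whose fibre is a
parabolic subgroup. Hence, for $M:=\varepsilon^{-1}(U)$, the map $\pi_1(M)\to\pi_1(U)$ is surjective.

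The projection $M\to SL(W)$ is smooth, and its fibres are the connected curves $C_g$. Fix two distinct
points $t_1,t_2\in q(C)$. If $C_g$ is empty, then $gt_1$ and $gt_2$ both lie in $X^*$. This is a condition
of codimension two on $g$, since $SL(W)$ is doubly transitive. Now we use \cite{N}, Lemma 1.5: for a
dominant morphism of smooth connected varieties with connected general fibre, whose fibres outside a set of
codimension two each contain a point where the morphism is smooth, the homotopy sequence of fundamental
groups is exact. Since $SL(W)$ is simply connected, $\pi_1(C_g)\to\pi_1(M)$ is surjective.
\end{proof}

\begin{teo}\label{t. criterion}
Suppose that $X$ is not defective. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $\dim V\leq1$ (that is, $V=0$ if $n$ is even).
\item[(2)] Every isolated singular point of a hyperplane section is a node.
\item[(3)] $nc_n(J)+(2K_X+nH)\,c_{n-1}(J)=0$.
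\end{itemize}
\end{teo}
\begin{proof}
Proposition \ref{p. local} shows that (1) implies (2), and Lemma \ref{l. cusp} shows that (2) implies (3).
Assume (3), so that $C\cap R=\emptyset$.

Consider the covering of $U$ whose fibre over $t$ is $H_{n-1}(Y_t,\Q)/\{\pm1\}$. Let $\mathcal S$ be the sheaf
of sets on $\Pd$ that assigns to an open set $O$ the continuous sections of this covering over $O\cap U$.
Take $c=(x,t_0)\in C$, so that $x$ is a node of $Y_{t_0}$. By the Morse lemma with parameters, for $t$ in a
neighbourhood $O$ of $t_0$ the section $Y_t$ has an equation $z_1^2+\cdots+z_n^2=h(t)$ near $x$, in
coordinates depending holomorphically on $t$. If $t\in O\cap U$, then $h(t)\neq0$. The spheres
$\sqrt{h(t)}\,S^{n-1}$ thus define an element of $\mathcal S(O)$. Its germ at $t_0$ depends only on $c$, because
the sphere generates the middle integral homology of the Milnor fibre. Moreover, the same coordinates serve
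for all points of $C$ close to $c$. These germs therefore form a section of $\varepsilon^{-1}\mathcal S$ over
$\{1\}\times C$.

Since $C$ is compact, this section extends over $\Omega\times C$ for some neighbourhood $\Omega$ of $1$ in $SL(W)$
(\cite{G}, Th\'eor\`eme II.3.3.1). Fix a general $c_1\in C$ and a general $g\in\Omega$ close to $1$. Restricting
to $\{g\}\times C_g$, we obtain a continuous family of classes $\pm\delta(c)\in H_{n-1}(Y_{gq(c)},\Q)$, and
$\delta(c_1)$ is a vanishing cycle. The pair $\pm\delta(c_1)$ is then preserved by $\pi_1(C_g)$, and hence by
$\pi_1(U)$, according to Lemma \ref{l. translate}. By Theorem \ref{t. Lefschetz} it spans $V$.
\end{proof}

\begin{exam}\label{e. ci}
Let $X$ be a non-linear complete intersection. The kernel of $W\otimes\Oo_X\to J$ is a sum of negative
line bundles, so $\xi$ is ample. Hence $X$ is not defective, and $\kappa=0$ only if $R=0$. Since $R$ has
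degree $n$ on the fibres of $p$, this forces $X$ to be a hypersurface, say of degree $k$. Then
$\xi=(k-1)H$ and $R\sim(n+2)(k-2)H$. We recover the fact that only quadrics have $\dim V\leq1$.
\end{exam}

In the next two corollaries $X$ is allowed to be defective.

\begin{coro}\label{c. pseff}
If $\dim V\leq1$, then $2K_X+nH$ is not pseudo-effective.
\end{coro}
\begin{proof}
A defective variety is covered by lines $\ell$ with $-K_X\cdot\ell>n/2$ (\cite{E1}, Section 2). If $X$ is not
defective, then $\kappa=0$, and (\ref{e. kappa}) gives $p^*(2K_X+nH)\cdot\xi^{N-2}=-nd^*<0$. The claim follows,
because $p$ is surjective and $\xi$ is nef.
\end{proof}

\begin{coro}\label{c. lines}
If $\dim V\leq1$, then either $X$ contains a line $\ell$ with $-K_X\cdot\ell>n/2$, or $(X,H)\cong(\Pp^n,\Oo(2))$.
\end{coro}
\begin{proof}
By the cone theorem there is an extremal ray on which $2K_X+nH$ is negative. A rational curve $\ell$ of
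minimal degree in this ray satisfies $\frac n2H\cdot\ell<-K_X\cdot\ell\leq n+1$. So either $\ell$ is a line, or
$H\cdot\ell=2$ and the ray has length $n+1$. In the second case $X\cong\Pp^n$ (\cite{W}, \cite{CMS}).
\end{proof}

We now turn to the second bound, which concerns the base of a fibration.

\begin{pro}\label{p. base}
Suppose that $X$ is not defective and $\kappa=0$. Let $f:X\to B$ be a surjective morphism onto a smooth
variety of dimension $m$, where $1\leq m<n$. Suppose that the general fibre $F$ is a hypersurface of degree
$k\geq2$ in its linear span, or that $m=1$ and $F$ is a complete intersection of two quadrics. Then
$$-2f^*K_B\cdot P\ \geq\ m\,(d^*+H\cdot P).$$
In particular, if $m=1$ then $B\cong\Pp^1$.
\end{pro}
\begin{proof}
We claim that, at a general point $(x,t)$ of $\Nc$, the form $\Phi$ is non-degenerate on $T_xF$. Let
$\Lambda$ be the span of $F$, and note that $N_{F/X}$ is trivial.

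In the first case, $\Lambda$ cannot lie in $\T_xX$ for all $x\in F$, since $N_{F/\Lambda}=\Oo_F(k)$ would then be a
subbundle of $N_{F/X}$. In the second case, $\T_xX$ cannot lie in $\Lambda$ for all $x\in F$, since the span of the
general fibre would then contain $\T_xX$ and be stationary; this would make $X$ a hypersurface in $\Lambda$,
which is not a quadric as it is fibred in quartics, contrary to Example \ref{e. ci}. In both cases we get
$\T_xX\cap\Lambda=\T_xF$ for general $x$. Thus every hyperplane of $\Lambda$ tangent to $F$ at $x$ is cut out by a
hyperplane tangent to $X$ at $x$. The claim follows because $F$, being a complete intersection, is not defective.

Along $C$ the form $\Phi$ is non-degenerate. Its inverse is a form on $p^*\Omega_X|_C$ with values in
$\Oo_C(-p^*H-\xi)$. Pull it back to $p^*f^*\Omega_B|_C$ and take the determinant. We obtain a section of
$$\Oo_C\big(-2p^*f^*K_B-m(p^*H+\xi)\big).$$
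A non-degenerate form is non-degenerate on a subspace if and only if its inverse is non-degenerate on the
annihilator of that subspace. By the claim, our section is not zero. Hence the line bundle has non-negative
degree, which is the stated inequality.
\end{proof}

\section{An analogue of Zak's theorem}

The result that we extend in this last section is the following (\cite{Z}).

\begin{teo}
A smooth surface has $V=0$ if and only if it is a plane, a scroll over a curve, or $\Pp^2$ embedded by conics.
\end{teo}

From now on $n=4$ or $n=6$. Corollary \ref{c. pseff} places $X$ in a range covered by adjunction theory.
We state what that theory provides.

\begin{teo}\label{t. adjunction}
Let $n\in\{4,6\}$, and suppose that $2K_X+nH$ is not pseudo-effective. Then one of the following holds:
\begin{itemize}
\item[(1)] There is a birational morphism $\pi:X\to\Pp^n$ such that $\pi_*H$ is the class of a quadric.
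\item[(2)] $(X,H)\cong(\Pp^{n/2}\times\Pp^{n/2},\Oo(1,1))$.
\item[(3)] There are a contraction $f:X\to B$ of an extremal ray, with $\dim B<n$, an integer $r>n/2$, and an
ample Cartier divisor $A$ on $B$, such that $K_X+rH=f^*A$.
\end{itemize}
\end{teo}
\begin{proof}
This is a summary of \cite{BS}, Chapter 7 (see also \cite{F2}). If $K_X+(n-1)H$ is not nef and big, then
$K_X+rH$ defines a fibration for some integer $r\geq n-1$. Otherwise $X$ is the blowup of its first reduction
$(X',H')$ at finitely many points. If $n=4$, then $K_{X'}+2H'$ is nef unless $(X',H')\cong(\Pp^4,\Oo(2))$.
If $n=6$, then $K_{X'}+4H'$ is nef. When it is not big, it defines a fibration whose fibres are covered by
curves of $H'$-degree one. Such a curve passes through every point of $X'$, so $X=X'$ by ampleness of $H$.
When it is big, the second reduction $(X'',H'')$ exists, and $K_{X''}+3H''$ is nef unless
$(X'',H'')\cong(\Pp^6,\Oo(2))$.

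Nefness of $K_{X'}+2H'$ for $n=4$, or of $K_{X''}+3H''$ for $n=6$, would make $2K_X+nH$ pseudo-effective. So we
have (1) or a fibration with $r\geq n/2+1$. By \cite{BSW}, such a fibration is the contraction of a single ray,
except in case (2).
\end{proof}

Most of the varieties in case (3) have $V\neq0$. The next two lemmas single out the exceptions among the
fibrations over curves and over surfaces. We write $\Pp(\E)$ for the bundle of rank one quotients of $\E$, and
$\zeta$ for its tautological class.

\begin{lem}\label{l. curve}
Let $f:X\to\Pp^1$ be the contraction of an extremal ray. Suppose that its general fibre $F$ is a quadric, or
that $n=6$ and $F$ is a cubic or a complete intersection of two quadrics. If $V=0$, then
$(X,H)\cong(\Pp^1\times Q^{n-1},\Oo(1,1))$.
\end{lem}
\begin{proof}
The linear spans of the general fibres extend to a bundle $\Pp(\E)\subset\Pp^1\times\Pp^N$ containing $X$.
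Here $\E$ is a quotient of $W\otimes\Oo_{\Pp^1}$ and $\zeta|_X=H$. We claim that $X$ is the zero locus of a section
$\phi$ of $\Oo(k\zeta)\otimes\G$, where $\G$ is a bundle on $\Pp^1$ and $(k,\mathrm{rk}\,\G)$ is $(2,1)$, $(3,1)$ or $(2,2)$,
respectively. In the first two cases $X$ is a divisor, so this is clear. In the third, every fibre is irreducible
because $f$ contracts a single ray, and reduced because $f$ has a section, by the Tsen--Lang theorem. No fibre
lies in a hyperplane of its $\Pp^7$, since a quartic hypersurface has a different Hilbert polynomial. Thus the
limits of the pencils of quadrics containing the general fibres consist of irreducible quadrics. Each of them cuts out a
complete intersection, which equals the fibre because the Hilbert polynomials agree.

A general linear form is a nowhere vanishing section of $\E$. Hence $Y$ is described in the same way inside
$\Pp(\E/\Oo)$. All fibres of $X$ and of $Y$ have isolated singularities. Indeed, trivialize the bundles near a
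point $y$ of the base, and let $\dot\phi$ be the derivative of $\phi$ in the direction of the base. Consider the pairs
$(x,[\lambda])$, where $x$ is in the fibre over $y$ and $\lambda\in\G_y^\vee$, such that the form $\lambda(\phi_y)$ is singular
at $x$. If they formed a set of positive dimension, then $\lambda(\dot\phi)(x)$, which is a section of an ample line
bundle, would vanish at one of them. The total space would be singular there.

Let $\mu_X$ and $\mu_Y$ be the sums of the Milnor numbers of the fibres of $X$ and of $Y$. Let $\beta$ be the
primitive middle Betti number of the general fibre of $Y$. For $j\leq n-2$, the Lefschetz theorem shows that
$R^jf_*\Q$ is $\Q$ if $j$ is even and $0$ if $j$ is odd. Since the singularities are isolated, the global sections of
$R^{n-1}f_*\Q$ inject into its general stalk. The Leray spectral sequence then gives
$$\sum_{j\leq n-2}(-1)^jb_j(X)=n-1,\qquad b_{n-1}(X)\leq b_{n-1}(F).$$
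So $\chi(Y)=2(n-1)-b_{n-1}(Y)$. Counting along the fibration instead, $\chi(Y)=2(n-1+\beta)-\mu_Y$. Therefore
\begin{equation}\label{e. lower}
\dim V\geq\mu_Y-2\beta-b_{n-1}(F),
\end{equation}
with equality if $F$ is a quadric.

Put $e=\deg\E$, $a=\deg\G$ and $d=H^n>0$. The total spaces are smooth, so $\mu_X\geq0$ and $\mu_Y$ are the degrees
of the discriminants of the equations. The discriminant of a form of degree $k$ in $l$ variables has degree
$l(k-1)^{l-1}$ and weight $k(k-1)^{l-1}$. That of a pair of quadrics is the discriminant of the binary form
$\det\lambda(\phi)$. We obtain:
$$
\begin{array}{l|c|c|c|c}
F & d & \mu_X & \mu_Y & 2\beta+b_{n-1}(F)\\ \hline
\mbox{quadric} & 2e+a & 2e+(n+1)a & 2e+na & 2+0\\
\mbox{cubic} & 3e+a & 64(3e+7a) & 96(e+2a) & 44+42\\
\mbox{two quadrics} & 4e+2a & 28(e+2a) & 24e+42a & 14+6
\end{array}
$$
We also note that if all summands of $\G$ are negative, then $\E$ has no trivial summand, and so
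$e\geq\mathrm{rk}\,\E$. Indeed, a trivial summand gives a curve of $\zeta$-degree zero on which $\phi$ must vanish.
Now we treat the three cases:
\begin{itemize}
\item[(1)] Let $F$ be a cubic. Then $18(e+2a)=5(3e+7a)+d>0$. Hence $\mu_Y\geq96$, and (\ref{e. lower}) gives
$V\neq0$.
\item[(2)] Let $F$ be an intersection of two quadrics. Then $\mu_Y=20(e+2a)+d$, so $V=0$ forces $e+2a=0$.
In that case $d=3e$ and $a<0$. The binary octic $\det\lambda(\phi)$ defines an unramified cover of $\Pp^1$, that is,
eight disjoint sections of the ruled surface associated with $\G$. Hence $\G=\Oo(a/2)^{\oplus2}$. This bundle is
negative, so $e\geq8$ and $\mu_Y\geq24$. Again $V\neq0$.
\item[(3)] Let $F$ be a quadric. Then $V=0$ means $2e+na=2$. It follows that $\mu_X=2+a$ and $d=2-(n-1)a$, so
$-2\leq a\leq0$. If $a=0$, then $X$ is a quadric, which has no map onto $\Pp^1$. So $a<0$, whence
$1-na/2=e\geq n+1$. This forces $a=-2$ and $\E=\Oo(1)^{\oplus(n+1)}$. Then $X$ is a divisor of bidegree $(0,2)$ in
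$\Pp^1\times\Pp^n$, as desired.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{l. surface}
Let $n=6$, and let $f:X\to S$ be the contraction of an extremal ray onto a surface, with $K_X+4H=f^*A$ and
$A$ ample. If $X$ is not defective and $V=0$, then $(X,H)\cong(\Pp^2\times Q^4,\Oo(1,1))$.
\end{lem}
\begin{proof}
The general fibre is a quadric. A divisor mapped to a point would be trivial on the ray, hence a pullback from
$S$, which is absurd. So $f$ is equidimensional. By \cite{ABW}, an equidimensional extremal contraction whose
general fibre is a quadric is a quadric bundle over a smooth base. Thus $\E=f_*\Oo_X(H)$ is a bundle of rank six,
generated by $W$, and $X\subset\Pp(\E)$ is a divisor of class $2\zeta+G$ for some divisor $G$ on $S$. By adjunction,
$A=K_S+c_1(\E)+G$.

Since $\kappa=0$, formula (\ref{e. kappa}) gives $f^*A\cdot P=H\cdot P-3d^*$. Proposition \ref{p. base} gives
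$f^*K_S\cdot P\leq-d^*-H\cdot P$. Adding these,
$$f^*(K_S+A)\cdot P\leq-4d^*<0.$$
So $K_S+A$ is not nef. Hence either $S$ is a $\Pp^1$-bundle whose fibres $\ell$ satisfy $A\cdot\ell=1$, or $S=\Pp^2$
and its lines $\ell$ satisfy $A\cdot\ell\in\{1,2\}$. Take $\ell$ general, and put $e=c_1(\E)\cdot\ell$ and $a=G\cdot\ell$.
In these three situations $e+a$ equals $3$, $4$ and $5$, respectively. The discriminant $\Delta$ of $f$ has degree
$2e+6a\geq0$ on $\ell$.

Suppose that $\E|_\ell$ has exactly $z\geq1$ trivial summands. They give a subvariety $\ell\times\Pp^{z-1}$ of
$\Pp(\E)$, on which the equation of $X$ has bidegree $(a,2)$. Each curve $\ell\times\{y\}$ is mapped to a point of
$\Pp^N$, so it meets $X$ in a scheme of length at most one. Hence $0\leq a\leq1$, and the $a+1$ quadrics that are
the coefficients of the equation have no common zero in $\Pp^{z-1}$. This gives $z\leq a+1$, and then
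$e\geq6-z\geq5-a$. If instead $\E|_\ell$ has no trivial summand, then $e\geq6$, while $2e+6a\geq0$ reads
$e\leq\frac32(e+a)$. We conclude that $e+a\neq3$, so $S=\Pp^2$, and
$$(e,a)\in\{(6,-2),\ (7,-2),\ (6,-1),\ (5,0),\ (4,1)\}.$$

Suppose that $(e,a)=(6,-2)$. Since $a<0$, the restriction of $\E$ to any line has no trivial summand, so it is
$\Oo(1)^{\oplus6}$. A bundle on $\Pp^2$ that is trivial on all lines is trivial. Hence $\E=\Oo(1)^{\oplus6}$ and
$X=\Pp^2\times Q^4$.

It remains to show that $V\neq0$ in the other four cases. In these cases $\Delta\neq\emptyset$. A quadric of any rank
has no odd cohomology, so $R^jf_*\Q=0$ for odd $j$, and $R^0f_*\Q=R^2f_*\Q=\Q$. The quotient of $R^4f_*\Q$ by the
constant sheaf spanned by $H^2$ is the extension by zero of a local system on $S\setminus\Delta$. Its $H^1$ vanishes,
because $S\setminus\Delta$ is a smooth affine surface. The Leray spectral sequence gives $b_1(X)=b_3(X)=b_5(X)=0$.
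The monomials in $H$ and $f^*\ell$ show that $b_2(X)\geq2$ and $b_4(X)\geq3$. Therefore
\begin{equation}\label{e. chi}
\chi(Y)\geq12-b_5(Y)=12-\dim V.
\end{equation}

Now we compute $\chi(Y)$. Since $X$ is smooth, the two derivatives of its equation in the directions of $S$ have no
common zero on the vertex of a fibre. So the fibres have corank at most two, and only finitely many have corank two.
On a quadric of corank one or two, the linear forms that cut out a quadric of corank at least two form a set of
codimension two. On a smooth quadric there are none. Since $W$ generates $\E$ and $\dim\Delta=1$, a general $Y$ is a
bundle of three-dimensional quadrics of corank at most one. As $Y$ is smooth, its discriminant $D\subset\Pp^2$ is then a
smooth curve, of degree $2e+5a\geq4$. The smooth fibres have Euler characteristic $4$ and the others $5$. Hence
$\chi(Y)=12+\chi(D)<12$, and (\ref{e. chi}) gives $V\neq0$.
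\end{proof}

We can now state the classification. Varieties are listed together with their polarization $H$; products and
homogeneous varieties carry their minimal embeddings.

\begin{teo}\label{t. list}
Let $X\subset\Pp^N$ be a smooth complex projective variety of dimension $n=4$ or $n=6$. Its vanishing cycles are zero
if and only if $(X,H)$ is one of the following:
\begin{itemize}
\item[(a)] a variety with a morphism onto a variety of dimension at most $n/2$, whose general fibre is a linear space;
\item[(b)] a product $\Pp^m\times Q^{n-m}$, where $0\leq m<n/2$;
\item[(c)] the blowup of $\Pp^n$ along a linear subspace of dimension at most $n/2-2$, possibly empty, polarized by the
quadrics containing that subspace;
\item[(d)] for $n=4$, a linear section of $\Gr(2,5)$;
\item[(e)] for $n=6$, the Grassmannian $\Gr(2,5)$, or a variety with a morphism onto a curve whose general fibre is a
hyperplane section of $\Gr(2,5)$;
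\item[(f)] for $n=6$, a linear section of the spinor tenfold, or $\LG(3,6)$.
\end{itemize}
\end{teo}
\begin{proof}
The varieties $\Pp^n$ and $\Gr(2,5)$ are defective. All the others in the list have $V=0$ by Proposition
\ref{p. fibration} and Examples \ref{e. products}, \ref{e. Veronese} and \ref{e. LG}.

Conversely, suppose that $V=0$. A defective variety of dimension $4$ or $6$ is a linear space, a scroll over a curve,
a six-dimensional scroll over a surface, or $\Gr(2,5)$ (\cite{E2}, \cite{BFS}). These appear in (a) and (e). So we
assume that $X$ is not defective. Then $\kappa=0$ by Theorem \ref{t. criterion}, and Theorem \ref{t. adjunction}
applies by Corollary \ref{c. pseff}. Its case (2) falls under (a).

In case (1), the map $\pi^{-1}$ is given by a linear system of quadrics. The strict transform of a line not contained
in the base locus has positive degree, so such a line meets the base scheme in length at most one. It follows that the
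base scheme is a reduced linear space $\Lambda$, possibly empty. Then $X$ maps birationally onto the blowup of $\Pp^n$
along $\Lambda$, and $H$ is pulled back from that blowup. The map is therefore finite, hence an isomorphism. By
Example \ref{e. Veronese}, we are in (a) or (c).

In case (3), let $m=\dim B$. The general fibre $F$ has dimension $n-m$ and $-K_F=rH|_F$. Its coindex
$c=n-m+1-r$ satisfies $0\leq c\leq n/2-m$. If $m=0$, then $X$ has Picard number one. We distinguish four cases,
using the theorem of Kobayashi and Ochiai in the first two:
\begin{itemize}
\item[(3.0)] If $c=0$, then $F$ is a linear space and we are in (a).
\item[(3.1)] If $c=1$, then $F$ is a quadric and $m\leq n/2-1$. We are in (b): this is clear for $m=0$, it follows from
Proposition \ref{p. base} and Lemma \ref{l. curve} for $m=1$, and it is Lemma \ref{l. surface} for $m=2$.
\item[(3.2)] If $c=2$, then either $m=0$, or $n=6$ and $m=1$. So $F$ is a del Pezzo manifold with very ample
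polarization, of dimension at least five or of Picard number one. By Fujita's classification (\cite{F1}, Section 8), it is a
cubic, an intersection of two quadrics, or a linear section of $\Gr(2,5)$. The first two are excluded by Example
\ref{e. ci} if $m=0$, and by Proposition \ref{p. base} and Lemma \ref{l. curve} if $m=1$. We are in (d) or (e).
\item[(3.3)] If $c=3$, then $n=6$ and $m=0$. By Mukai's classification (\cite{M}), $X$ is a complete intersection other than
a quadric, a Gushel--Mukai sixfold, a linear section of $S_{10}$ or of $\Gr(2,6)$, or $\LG(3,6)$. Examples \ref{e. ci} and
\ref{e. products}(iii) exclude the complete intersections and the sections of $\Gr(2,6)$. A Gushel--Mukai sixfold has
$b_5=0$, whereas its smooth hyperplane sections have $b_5=20$ (\cite{DK}). We are in (f).\qedhere
\end{itemize}
\end{proof}

\end{document}
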